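\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rk}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\textit{Step #1.}}}

\title{\bf Sharp asymptotics for early and late exceedance times\\ of perpetuity sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_u$ be the first time at which $Y_n=B_1+A_1B_2+\cdots+(A_1\cdots A_{n-1})B_n$ exceeds $u$, where the pairs $(A_i,B_i)\in(0,\infty)\times\R$ are i.i.d. We find the sharp asymptotics of $\P\{N_u=n\}$ as $n/\log u\to\tau$, including the large values of $\tau$ at which the random walk formula is known to fail. There is a single threshold $\tau_*\le\infty$, determined by the first ladder epoch of $\{Y_n\}$. Below it the random walk formula holds. Above it the probability is asymptotic to $C_*\kappa^nu^{-\alpha_*}$, and a Gaussian transition joins the two regimes. After local averaging in $u$, these statements need no smoothness. They hold pointwise under an absolute continuity condition and, for every nonlattice law, on a range extending past the typical passage time. Examples show that the averaging cannot be removed in general.
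\end{abstract}

\section{Introduction}

Let $(A_i,B_i)$, $i\ge1$, be i.i.d.\ copies of a pair $(A,B)\in(0,\infty)\times\R$, and put $\Pi_n=A_1\cdots A_n$. The perpetuity sequence
\[
Y_n=\sum_{k=1}^n\Pi_{k-1}B_k,\qquad Y_0=0,
\]
is the present value of a stream of payments under random discounting. It also describes the volatility in ARCH models. When $\E A^\xi=1$ for some $\xi>0$, the theory of Kesten (1973) and Goldie (1991) shows that $M=\sup_nY_n$ has a tail of order $u^{-\xi}$. We are concerned with the time at which a high level is crossed:
\[
N_u=\inf\{n\ge1:Y_n>u\},\qquad T_u=\frac{N_u}{\log u},\qquad p_n(u)=\P\{N_u=n\}.
\]

For the random walk $\log\Pi_n$, a single rate function $I$ governs both early and late passages; see Lalley (1984) and Buraczewski and Ma\'slanka (2019). For perpetuities, logarithmic estimates of early passages are due to Nyrhinen (2001). Buraczewski, Collamore, Damek and Zienkiewicz (2016) proved that $T_u$, when finite, concentrates at a constant $\rho$, and they found the sharp asymptotics of $\P\{T_u\le\tau\}$ for $\tau\le\rho$. They also discovered that, for $\tau>\rho$, the probability $\P\{\tau\le T_u<\infty\}$ can exceed $u^{-I(\tau)}$ by a power of $u$.

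The strongest later result on late passages is that of Buraczewski, Damek and Zienkiewicz (2018). With $\lambda(s)=\E A^s$ and $(\log\lambda)'(\alpha)=1/\tau$, it gives
\begin{equation}\label{rw}
p_n(u)\sim \mathrm{const}\cdot\lambda(\alpha)^nu^{-\alpha}n^{-1/2},\qquad n=\lfloor\tau\log u\rfloor,
\end{equation}
provided that $\lambda$ is minimized in $(0,1]$ or that $\lambda(\alpha)>\lambda(1)$. It assumes that $A$ has a bounded density with prescribed decay and that the law of $(A,B)$ is dominated by a product. In the complementary range, for $B>0$, that paper gives a lower bound of order $u^{-I(\tau)+\delta}$ with an unspecified $\delta>0$. Mentemeier and Xiao (2023), working in several dimensions, removed the density assumption when $B\ge0$ and $\tau<\rho$. As far as we know, not even the correct exponent has been identified where \eqref{rw} fails.

We determine the exponent and the constant throughout the range, for $B$ of arbitrary sign. We construct numbers $\kappa<1$, $\alpha_*$ and $\tau_*\in(\rho,\infty]$ such that, under an absolute continuity condition and with $n=\lceil\tau\log u\rceil$,
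\begin{equation}\label{intro}
\P\{\tau\le T_u<\infty\}\sim
\begin{cases}
D(\tau)\,\lambda(\alpha)^nu^{-\alpha}n^{-1/2},&\rho<\tau<\tau_*,\\[.1cm]
\frac12D\,\kappa^nu^{-\alpha_*},&\tau=\tau_*,\\[.1cm]
D\,\kappa^nu^{-\alpha_*},&\tau>\tau_*.
\end{cases}
\end{equation}
Informally, when $\tau>\tau_*$ the process climbs to just below $u$ by time $\tau_*\log u$ and waits there while $\Pi_n$ collapses. Each step of waiting costs a factor $\kappa$. For $B\ge0$ this factor is $\lambda(1)$. For signed $B$ it is usually smaller, and then \eqref{rw} remains true beyond the range previously known.

Formula \eqref{intro} follows from estimates of $p_n(u)$ which are locally uniform in $n/\log u$ and include the transition at $\tau_*$. We also settle the role of smoothness. Without it, the estimates hold after local averaging in $u$, and they hold pointwise up to some $\tau>\rho$. At larger $\tau$ the pointwise statement can be false.

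Several of our tools are borrowed. The limit of $M_n/\Pi_n$ under a shifted measure, and the splitting according to which summand of $Y_n$ is large, come from the 2016 and 2018 papers above. Section 4 uses a time-dependent form of Goldie's (1991) telescoping argument. A similar Gaussian transition occurs for the prestationary tails of Markov chains studied by Borovkov and Korshunov (2000). Lemma \ref{drift} is a drift argument of the kind found in Meyn and Tweedie (1993), and Lemma \ref{DF} is an inequality of Doeblin--Fortet type.

Section 2 contains the statements. Sections 3 and 4 treat the ranges $\tau<\tau_*$ and $\tau\ge\tau_*$, respectively. Section 5 derives \eqref{intro} and gives the counterexamples.

\section{Statement of results}

\subsection{The model and its threshold}

Write $M_n=\max_{0\le k\le n}Y_k$, so that $p_n(u)=\P\{M_{n-1}\le u<M_n\}$ for $u\ge0$. Put
\[
\Lambda=\log\lambda,\qquad\mu=\Lambda',\qquad\sigma^2=\Lambda'',\qquad
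\bar\alpha=\sup\{s>0:\E[A^s+|B|^s]<\infty\}.
\]
Under $\P_s$, the pairs $(A_i,B_i)$ are i.i.d.\ with their law reweighted by $A^s/\lambda(s)$. The following assumptions are in force throughout.
\begin{itemize}
\item[(H1)] $\Lambda(\xi)=0$ for some $\xi\in(0,\bar\alpha)$.
\item[(H2)] $\log A$ is nonlattice: its law is not carried by any set $a+b\mathbb Z$.
\item[(H3)] $\P\{M>u\}>0$ for every $u$.
\end{itemize}
Condition (H3) is clearly necessary, and it holds if $\P\{A>1,B>0\}>0$. The next condition is assumed only where stated.
\begin{itemize}
\item[(S)] For some $m\ge1$, the conditional law of $Y_m$ given $\Pi_m$ is a.s.\ absolutely continuous.
\end{itemize}
It holds with $m=1$ if $B$ has a density given $A$. It holds with $m=2$ if $A$ has a density given $B$ and $\P\{B=0\}=0$, since $(a_1,a_2)\mapsto(a_1a_2,b_1+a_1b_2)$ is a diffeomorphism onto its image when $b_2\ne0$. No bound on the densities is needed.

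Let $\alpha_0\in(0,\xi)$ be the minimizer of $\lambda$, and set $\lambda_0=\lambda(\alpha_0)$, $\rho=1/\mu(\xi)$ and $\tau_0=1/\mu(\bar\alpha-)\in[0,\rho)$. For $\tau>\tau_0$, let $\alpha(\tau)\in(\alpha_0,\bar\alpha)$ solve $\mu(\alpha)=1/\tau$. The random walk rate function is
\[
I(\tau)=\alpha(\tau)-\tau\Lambda(\alpha(\tau))=\sup_{0<s<\bar\alpha}\{s-\tau\Lambda(s)\}.
\]

The threshold is defined through the first ladder epoch $N_0=\inf\{n:Y_n>0\}$. Put
\begin{equation}\label{kappa}
G(r)=\E\big[r^{-N_0}\Pi_{N_0};N_0<\infty\big],\qquad
\kappa=\begin{cases}\lambda_0,&\alpha_0\le1,\\ \inf\{r\ge\lambda_0:G(r)\le1\},&\alpha_0>1.\end{cases}
\end{equation}
If $\alpha_0>1$, then $G(\lambda(1))=\P_1\{N_0<\infty\}\le1$, and so $\kappa\le\lambda(1)$. Thus $\lambda_0\le\kappa<1$ in both cases. Define $\alpha_*\in[\alpha_0,\xi)$ by $\lambda(\alpha_*)=\kappa$, and let
\[
\mu_*=\mu(\alpha_*),\qquad\sigma_*=\sigma(\alpha_*),\qquad\tau_*=1/\mu_*\in(\rho,\infty].
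\]
Note that $\tau<\tau_*$ exactly when $\lambda(\alpha(\tau))>\kappa$, and that $\tau_*<\infty$ exactly when $\kappa>\lambda_0$. The true rate function will be
\[
J(\tau)=I(\tau)\quad(\tau\le\tau_*),\qquad J(\tau)=\alpha_*-\tau\log\kappa\quad(\tau\ge\tau_*).
\]
That is, $I$ is continued along its tangent at $\tau_*$. Finally, set
\[
\kappa_\infty=\limsup_{n\to\infty}\Big(\sup_{u\ge0}p_n(u)\Big)^{1/n}.
\]

\subsection{Main results}

In the first two theorems, limits are taken along arbitrary sequences of pairs $(n,u)$ with $u\to\infty$ and $n/\log u\to\tau$. The estimates are therefore locally uniform.

\begin{thm}\label{T1}
Let $\tau\in(\tau_0,\tau_*)$ and $\alpha=\alpha(\tau)$. The limit
\begin{equation}\label{c}
c(\alpha)=\frac1\alpha\lim_{k\to\infty}\lambda(\alpha)^{-k}\,\E\big[M_k^\alpha-M_{k-1}^\alpha\big]
\end{equation}
exists in $(0,\infty)$. Put
\[
R_n(u)=\frac{c(\alpha)}{\sigma(\alpha)\sqrt{2\pi n}}\,u^{-I(n/\log u)}.
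\]
\begin{itemize}
\item[\rm(i)] We have $\int_1^2|p_n(tu)-t^{-\alpha}R_n(u)|\,dt=o(R_n(u))$.
\item[\rm(ii)] If $\lambda(\alpha)>\kappa_\infty$, then $p_n(u)\sim R_n(u)$. Moreover, $\kappa_\infty<1$ always, so this covers $\tau\in(\tau_0,\rho+\epsilon)$ for some $\epsilon>0$.
\item[\rm(iii)] Under {\rm(S)} we have $\kappa_\infty\le\kappa$. Hence $p_n(u)\sim R_n(u)$ for every $\tau\in(\tau_0,\tau_*)$.
\end{itemize}
\end{thm}

Part (ii) includes a local limit theorem at the typical time $\rho\log u$, with no smoothness or sign assumption. We turn to the remaining range. Let $\Phi$ be the standard normal distribution function, and put $\Psi(y)=e^{(y^+)^2/2}\Phi(-y)$.

\begin{thm}\label{T2}
Suppose that $\tau_*<\infty$, and let $\tau\in[\tau_*,\infty]$. The limit
\begin{equation}\label{Cstar}
C_*=\frac1{\alpha_*\mu_*}\lim_{k\to\infty}\frac{\E[M_k^{\alpha_*}-M_{k-1}^{\alpha_*}]}{k\,\kappa^k}
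\end{equation}
exists in $(0,\infty)$. Put
\[
y=\frac{\log u-n\mu_*}{\sigma_*\sqrt n},\qquad R_n^*(u)=C_*\Psi(y)\,u^{-J(n/\log u)}.
\]
\begin{itemize}
\item[\rm(i)] For $0<t_1<t_2<\infty$, we have $\int_{t_1}^{t_2}p_n(tu)\,dt\sim R^*_n(u)\int_{t_1}^{t_2}t^{-\alpha_*}dt$.
\item[\rm(ii)] Under {\rm(S)}, $p_n(u)\sim R_n^*(u)$.
\end{itemize}
In particular, if $\tau>\tau_*$, then $R_n^*(u)\sim C_*\kappa^nu^{-\alpha_*}$.
\end{thm}

\begin{rk}
Suppose that $\alpha_0>1$. By Lemma \ref{ladder}, $\kappa=\lambda(1)$ if and only if $\P_1\{N_0<\infty\}=1$. This is so when $B\ge0$. For example, if $B=1$ and $A$ is lognormal with $\Lambda(s)=s(s-\xi)/2$ and $\xi>2$, then
\[
\rho=2/\xi,\qquad\tau_*=2/(\xi-2),\qquad J(\tau)=(\xi-1)(1+\tau/2)\quad(\tau\ge\tau_*).
\]
On the other hand, $\kappa<\lambda(1)$ whenever $\P\{A<1,B<0\}>0$. Indeed, an initial run of such steps makes $-Y_n/\Pi_n$ as large as we wish. Since $M$ is $\P_1$-a.s.\ finite, it follows that $\P_1\{N_0=\infty\}>0$. Also $\kappa\ge\E[A;B>0]$, so the case $\lambda_0<\kappa<\lambda(1)$ does occur.
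\end{rk}

Summing over $n$ gives the following.

\begin{cor}\label{C}
{\rm(i)} If $\tau\in(\tau_0,\rho)$ and $n=\lfloor\tau\log u\rfloor$, then $\P\{T_u\le\tau\}\sim R_n(u)/(1-1/\lambda(\alpha))$.

{\rm(ii)} Under {\rm(S)}, formula \eqref{intro} holds for every $\tau\in(\rho,\infty)$, with
\[
D(\tau)=\frac{c(\alpha)}{(1-\lambda(\alpha))\sigma(\alpha)\sqrt{2\pi}},\qquad D=\frac{C_*}{1-\kappa}.
\]
Its first line also holds without {\rm(S)} if $\lambda(\alpha)>\kappa_\infty$.
\end{cor}

Part (i) is the main estimate in Theorem 2.1 of Buraczewski et al.\ (2016), with the rounding of $\tau\log u$ retained. Part (ii) also describes the forward chain $M_n^*=(A_nM^*_{n-1}+B_n)^+$, $M_0^*=0$. Since $M_n^*$ has the law of $M_n$, the probability in \eqref{intro} is exactly the error $\P\{M>u\}-\P\{M^*_{n-1}>u\}$ of the stationary approximation.

One might hope to drop (S) altogether. The last theorem shows that the averaging in Theorem \ref{T1}(i) cannot be removed. It also shows that Theorem \ref{T2}(i) cannot be strengthened to convergence in $L^1$.

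\begin{thm}\label{T3}
{\rm(i)} There is a law satisfying {\rm(H1)--(H3)}, with $B=1$, $\tau_*=\infty$, and $A$ bounded with a nonzero absolutely continuous part, that has the following property. For every large $\tau$, there are $\delta>0$, $u_k\to\infty$ and $n_k\ge\tau\log u_k$ such that $n_k/\log u_k\to\tau$ and
\[
p_{n_k}(u_k)\ge u_k^{-I(\tau)+\delta}.
\]

{\rm(ii)} There is a law satisfying {\rm(H1)--(H3)}, with $B=1$ and $\tau_*<\infty$, that has the following property. For every large $\tau$, all large $u$ and $n=\lceil\tau\log u\rceil$, we have $p_n(v)\le\kappa^nu^{-\alpha_*-1}$ for all $v\ge0$ outside a set of Lebesgue measure at most $2$.
\end{thm}

We do not treat lattice laws, the range $\tau\le\tau_0$, or the limit $n/\log u\to\infty$ when $\tau_*=\infty$. For singular laws, we do not claim that $\lambda(\alpha)>\kappa_\infty$ is the exact range of the pointwise formula.

\section{Proof of Theorem \ref{T1}}

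\subsection{Preliminary considerations}

Let $\mathcal F_n$ be the natural filtration, $S_n=\log\Pi_n$ and $\overline Y_n=\sum_{k\le n}\Pi_{k-1}|B_k|$. A prime marks a quantity computed from a shifted sequence of pairs. Constants $C<\infty$ and $\theta\in(0,1)$ may change from line to line.

The variables $U_n=(u-Y_n)/\Pi_n$ form a Markov chain with $U_0=u$ and $U_n=(U_{n-1}-B_n)/A_n$, and $N_u$ is the first time it is negative. For $q\in\{0,1\}$ and $v\ge0$, set
\[
Q_qf(v)=\E\big[A^qf((v-B)/A);B\le v\big],\qquad w_q(v)=(1+v)^{q-\alpha_0},
\]
and write $Q=Q_0$, $w=w_0$. Then $p_{n+1}=Qp_n$. A change of variables gives
\begin{equation}\label{dual}
\int_0^\infty\chi\,p_{n+1}\,dv=\int_0^\infty\E\big[A\chi(Av+B);Av+B\ge0\big]\,p_n(v)\,dv .
\end{equation}
We also have $\int\chi p_n=\E\int_{M_{n-1}}^{M_n}\chi$.

Let $\gamma_\beta$ be the centered normal density with variance $\sigma^2(\beta)$. For $f:\R\to\R$, put
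\[
\|f\|_\beta=\sum_{i\in\mathbb Z}\ \sup_{i\le x\le i+1}e^{\beta x}|f(x)|.
\]
We use the local limit theorem of Stone (1965, 1967) in the following form. Uniformly for $x\in\R$ and $\beta$ in a compact subset of $(0,\bar\alpha)$,
\begin{gather}
|\E_\beta f(x-S_n)|\le C\|f\|_0(n+1)^{-1/2},\label{conc}\\
\sqrt n\,\E_\beta f(x-S_n)=\gamma_\beta\Big(\frac{x-n\mu(\beta)}{\sqrt n}\Big)\int f+o(1).\label{llt}
\end{gather}
In \eqref{llt}, $f$ is a fixed continuous function with $\|f\|_0<\infty$. The usual Fourier proof is uniform in $\beta$, because $\lambda(\beta+it)/\lambda(\beta)$ is smooth and, by (H2), has modulus at most $e^{-ct^2}$ on compact sets of $(\beta,t)$.

A change of measure in \eqref{conc} gives, for $a>0$ and $s\ge0$ with $\beta-s$ bounded below by a positive constant,
\begin{equation}\label{tail}
\E[\Pi_n^s;\Pi_n>a]\le C\lambda(\beta)^na^{s-\beta}(n+1)^{-1/2}.
\end{equation}
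By Taylor's formula, for small $|\epsilon|$,
\begin{equation}\label{taylor}
\lambda(\alpha+\epsilon)^ne^{-(\alpha+\epsilon)x}\le\lambda(\alpha)^ne^{-\alpha x}\exp\{\epsilon(n\mu(\alpha)-x)+Cn\epsilon^2\}.
\end{equation}

\begin{lem}\label{drift}
Let $q\in\{0,1\}$ with $q<\alpha_0$.
\begin{itemize}
\item[\rm(a)] The ratio $Q_qw_q/w_q$ is bounded and tends to $\lambda_0$ at infinity.
\item[\rm(b)] Let $r>\lambda_0$, and suppose that $F(v):=\E[r^{-N_v}\Pi_{N_v}^q;N_v<\infty]\le1$ for all $v\ge0$. Then $Q_q^nw_q\le C(\theta r)^nw_q$ for some $\theta<1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) On $\{B\le v\}$, the ratio $(1+v)/(1+(v-B)/A)$ tends to $A$ as $v\to\infty$. It is at most $\max(1,2A)$ if $B\le v/2$, and at most $1+2B$ otherwise. Apply dominated convergence.

(b) Let $\mathcal T=Q_q/r$ and $\mathcal G=\sum_{n\ge0}\mathcal T^n$. By (a), there are $L$ and $\theta_0<1$ with
\begin{equation}\label{lyap}
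\mathcal Tw_q\le\theta_0w_q+C\one_{[0,L]}.
\end{equation}
We have $F=\mathcal Gf$, where $f(v)=r^{-1}\E[A^q;B>v]$. By (H3), there is $m$ with $\P\{M_m>L\}>0$. For $v\le L$,
\[
\sum_{i<m}\mathcal T^if(v)=\E[r^{-N_v}\Pi_{N_v}^q;N_v\le m]\ge\E\Big[\min_{i\le m}r^{-i}\Pi_i^q;M_m>L\Big]=:c_0>0.
\]
Hence $\mathcal G\one_{[0,L]}\le mF/c_0\le m/c_0$. In particular, $\mathcal G\one_{[0,L]}\le C_1w_q$ on $[0,L]$. Since $\mathcal Tw_q\le w_q$ outside $[0,L]$, induction on the partial sums of $\mathcal G\one_{[0,L]}$ extends this inequality to $[0,\infty)$.

Now apply $\mathcal T^n$ to \eqref{lyap} and sum over $n$. This gives $(1-\theta_0)\mathcal Gw_q\le w_q+C\mathcal G\one_{[0,L]}$. So $H=\mathcal Gw_q$ satisfies $w_q\le H\le C_2w_q$, and therefore $\mathcal TH=H-w_q\le(1-1/C_2)H$. Iterating proves (b).
\end{proof}

Define the ladder epochs by $\ell_0=0$ and $\ell_{j+1}=\inf\{n>\ell_j:Y_n>Y_{\ell_j}\}$. The blocks between successive epochs are i.i.d., possibly defective, and $\ell_1=N_0$. When $\alpha_0>1$, put
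\[
g_n=\E[\Pi_n;N_0=n],\qquad b_n=\E[Y_n;N_0=n],\qquad d_n=\E[M_n-M_{n-1}]=\int p_n .
\]
On $\{N_0=k\}$ we have $M_n=Y_k+\Pi_kM'_{n-k}$ for $n\ge k$. Therefore
\begin{equation}\label{ren}
d_n=b_n+\sum_{k=1}^{n-1}g_kd_{n-k}.
\end{equation}
Also, $g_1>0$ and $b_1>0$, because (H3) forces $\P\{B>0\}>0$.

\begin{lem}\label{ladder}
\begin{itemize}
\item[\rm(a)] $\kappa_\infty<1$.
\item[\rm(b)] Let $s_0=\min(1,\alpha_0)$. Then $\E(M_n-M_{n-1})^{s_0}=O(r^n)$ for every $r>\kappa$.
\item[\rm(c)] If $\kappa>\lambda_0$, then $G(\kappa)=1$, $g_n+b_n=O((\theta\kappa)^n)$ for some $\theta<1$, and $\kappa^{-n}d_n\to d\in(0,\infty)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $p_1\le Cw$, part (a) follows from Lemma \ref{drift}(b) with $q=0$ and $r=1$. If $\alpha_0\le1$, then (b) follows from $M_n-M_{n-1}\le\Pi_{n-1}|B_n|$.

Now let $\alpha_0>1$, and suppose that $r>\lambda_0$ and $G(r)\le1$. The sequence $r^{-\ell_j}\Pi_{\ell_j}\one\{\ell_j<\infty\}$ is a nonnegative supermartingale starting at $1$. When $N_v$ is finite, it is the first ladder epoch at which $Y$ exceeds $v$. Optional stopping thus verifies the hypothesis of Lemma \ref{drift}(b) with $q=1$.

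Both $\E[A;B>v]$ and $\E(B-v)^+$ are at most $Cw_1(v)$. Applying $Q_1^{n-1}$ to these two functions and evaluating at $0$ gives $g_n$ and $b_n$, respectively. Consequently,
\begin{equation}\label{gb}
g_n+b_n\le C(\theta r)^n\quad\text{for some }\theta=\theta(r)<1.
\end{equation}

If $r>\kappa$, then $G(r)<1$. By \eqref{ren} and \eqref{gb}, $\sum d_nr^{-n}=\sum b_nr^{-n}/(1-G(r))<\infty$, which proves (b).

If $\kappa>\lambda_0$, then $G(\kappa)\le1$ by monotone convergence, so \eqref{gb} holds at $r=\kappa$. Thus $G$ is finite and continuous near $\kappa$, and \eqref{kappa} forces $G(\kappa)=1$. The law $\{\kappa^{-n}g_n\}$ is aperiodic and has a finite mean. The renewal theorem applied to \eqref{ren} completes the proof.
\end{proof}

\subsection{Local estimates}

Fix $\alpha\in(\alpha_0,\bar\alpha)$, and let $\beta$ vary in a small neighborhood of $\alpha$. For $u>0$, put
\[
V_n=\frac u{\Pi_n},\qquad\zeta_n=(\zeta_n^-,\zeta_n^+)=\Big(\frac{M_{n-1}}{\Pi_n},\frac{M_n}{\Pi_n}\Big),\qquad
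\Xi=\frac{\lambda(\beta)^nu^{-\beta}}{\sqrt n},\qquad z=\frac{\log u-n\mu(\beta)}{\sqrt n}.
\]
Then $\{N_u=n\}=\{\zeta_n^-\le V_n<\zeta_n^+\}$, and on this event $U_n=V_n-\zeta_n^+$. We first treat the part of the event on which $V_n$ is of order one.

\begin{lem}\label{main}
Under $\P_\alpha$, $\zeta_n$ converges in law to a pair $\zeta=(\zeta^-,\zeta^+)$, and $\P_\alpha\{\zeta^-<\zeta^+\}>0$. Let $K>1$, and let $\phi:\R\to\R$ be bounded, Borel and a.e.\ continuous. As $n\to\infty$ and $\beta\to\alpha$, uniformly in $u>0$,
\[
\E\big[\phi(U_n);N_u=n,\ K^{-1}\le V_n\le K\big]=\Xi\,\big(\gamma_\alpha(z)c_K(\phi)+o(1)\big),
\]
where
\[
c_K(\phi)=\E_\alpha\int_{1/K}^Kv^{\alpha-1}\phi(v-\zeta^+)\one\{\zeta^-\le v<\zeta^+\}\,dv.
\]
Condition {\rm(H3)} is needed only for $\P_\alpha\{\zeta^-<\zeta^+\}>0$.
\end{lem}

\begin{proof}
\step1 For $1\le m<n$, let $\zeta_{n,m}$ be the copy of $\zeta_m$ built from the last $m$ of the first $n$ pairs. We have $M_n=\max\{M_{n-m},Y_{n-m}+\Pi_{n-m}M'_m\}$, and likewise for $M_{n-1}$. So each coordinate of $\zeta_n-\zeta_{n,m}$ is bounded in absolute value by
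\[
\frac{\overline Y_{n-m}}{\Pi_n}=\sum_{j=m}^{n-1}Z_j,\qquad Z_j=\frac{|B_{n-j}|}{A_{n-j}\cdots A_n}.
\]
Choose $\epsilon\in(0,1]$ with $\alpha-\epsilon>\alpha_0$. Then
\begin{equation}\label{Z}
\E_\beta Z_j^\epsilon\le C\big(\lambda(\beta-\epsilon)/\lambda(\beta)\big)^j\le C\theta^j.
\end{equation}
Hence the $\P_\alpha$-laws of $\zeta_n$ form a Cauchy sequence in the L\'evy--Prokhorov metric. Also, $\overline Y_n/\Pi_n$ is tight.

\step2 Let $f(v,\zeta)$ be bounded and Lipschitz, and let it vanish for $v$ outside a compact subset of $(0,\infty)$. We claim that, uniformly in $u$,
\begin{equation}\label{joint}
\sqrt n\,\E_\beta f(V_n,\zeta_n)=\gamma_\alpha(z)\int_0^\infty\E_\alpha f(v,\zeta)\frac{dv}v+o(1).
\end{equation}
The variable $Z_j$ depends only on the last $j+1$ pairs. Condition on these pairs and apply \eqref{conc} to $S_{n-j-1}$. Using \eqref{Z} and $n\le(j+1)(n-j)$, we see that replacing $\zeta_n$ by $\zeta_{n,m}$ changes the left side of \eqref{joint} by at most $C\sum_{j\ge m}\sqrt{j+1}\,\theta^j$.

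For fixed $m$,
\[
\E_\beta f(V_n,\zeta_{n,m})=\E_\beta f_\beta(\log u-S_{n-m}),\qquad f_\beta(x)=\E_\beta f(e^{x-S_m},\zeta_m).
\]
Here $\|f_\beta-f_\alpha\|_0\to0$, since $\P_\beta\to\P_\alpha$ in total variation on $\mathcal F_m$. Apply \eqref{conc} and \eqref{llt}, and then let $m\to\infty$. This proves \eqref{joint}.

By approximation from above and below, \eqref{joint} extends to bounded $f$ with such a support that are a.e.\ continuous for the product of $dv/v$ and the law of $\zeta$. By Fubini's theorem, this class contains
\[
f(v,\zeta)=v^\alpha\phi(v-\zeta^+)\one\{\zeta^-\le v<\zeta^+,\ K^{-1}\le v\le K\}.
\]
On $\mathcal F_n$ we have $d\P/d\P_\beta=\lambda(\beta)^nu^{-\beta}V_n^\beta$, and $v^\beta\to v^\alpha$ uniformly on $[1/K,K]$. The stated formula follows.

\step3 Suppose that $\zeta^-=\zeta^+$ a.s. Then $(M_n-M_{n-1})/\Pi_n\to0$ in $\P_\alpha$-probability. Hence $(M_{n+m}-M_n)/\Pi_n\to0$ in probability for each fixed $m$. But
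\[
(M_{n+m}-M_n)/\Pi_n\ge M'_m-\overline Y_n/\Pi_n,
\]
and the two terms on the right are independent. Choose $L$ with $\inf_n\P_\alpha\{\overline Y_n/\Pi_n\le L\}>0$. By (H3), there is $m$ with $\P_\alpha\{M_m>L+1\}>0$. This is a contradiction.
\end{proof}

It remains to bound $e_{n,K}(u)=\P\{N_u=n,\ V_n\notin[1/K,K]\}$.

\begin{lem}\label{rem}
Suppose either that $\lambda(\alpha)>\kappa_\infty$ and $\varpi$ is the unit mass at $1$, or that $\lambda(\alpha)>\kappa$ and $\varpi$ is Lebesgue measure on $[1,2]$. For all $n\ge1$, $u>0$ and $\beta$ near $\alpha$,
\[
\int p_n(tu)\,\varpi(dt)\le C\,\Xi,\qquad\int e_{n,K}(tu)\,\varpi(dt)\le\varepsilon(K)\,\Xi,
\]
where $\varepsilon(K)\to0$ as $K\to\infty$. The first case does not use {\rm(H3)}.
\end{lem}

\begin{proof}
\step1 There are $r<\lambda(\alpha)$ and $s\in[0,\alpha)$ such that
\begin{equation}\label{key}
\int\P\{N_{tu}=n\mid\mathcal F_k\}\,\varpi(dt)\le Cr^{n-k}(\Pi_k/u)^s,\qquad1\le k<n.
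\end{equation}
In the first case this is the Markov property, with $s=0$. In the second case,
\[
\int_1^2\one\{N_{tu}=n\}\,dt\le\min\Big\{1,\frac{M_n-M_{n-1}}u\Big\}\le\Big(\frac{\Pi_k}u\Big)^{s_0}\big(M'_{n-k}-M'_{n-k-1}\big)^{s_0},
\]
and Lemma \ref{ladder}(b) gives \eqref{key} with $s=s_0$.

\step2 Choose $\vartheta<1$ so close to $1$ that $r\vartheta^{-\beta}/\lambda(\beta)\le\theta<1$ for $\beta$ near $\alpha$. If $Y_n>u$, then at least one of the events
\[
H_j=\{\Pi_{n-j-1}|B_{n-j}|>(1-\vartheta)\vartheta^ju\},\qquad0\le j<n,
\]
occurs. For $j\ge1$, use \eqref{key} with $k=n-j$. Then condition on $(A_k,B_k)$ and apply \eqref{tail} to $\Pi_{k-1}$. This yields
\begin{equation}\label{Hj}
\int\P\{N_{tu}=n,H_j\}\,\varpi(dt)\le Cr^j\vartheta^{-\beta j}\,\frac{\lambda(\beta)^{n-j}u^{-\beta}}{\sqrt{n-j}}\,\E\big[A^s|B|^{\beta-s}\big]\le C\sqrt{j+1}\,\theta^j\,\Xi.
\end{equation}
The final bound holds for $j=0$ too, by applying \eqref{tail} directly to $\P(H_0)$. Summing over $j$ proves the first assertion.

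\step3 For $t\in[1,2]$, the event defining $e_{n,K}(tu)$ implies that $V_n<1/K$ or $V_n>K/2$. By \eqref{tail}, $\P\{V_n<1/K\}\le CK^{-\beta}\Xi$. On $H_j\cap\{V_n>K/2\}$ we have $A_{n-j}\cdots A_n<C_j|B_{n-j}|/K$. Conditioning on the last $j+1$ pairs and using \eqref{tail}, we get
\[
\P\{H_j,V_n>K/2\}\le C_j\,\Xi\,\E\big[|B_1|^\beta;\Pi_{j+1}<C_j|B_1|/K\big].
\]
For fixed $j$, the expectation tends to $0$ as $K\to\infty$, uniformly for $\beta$ near $\alpha$. Use this for small $j$ and \eqref{Hj} for large $j$.
\end{proof}

The two lemmas show that $c_\infty(1)=\lim_Kc_K(1)$ is finite in either case of Lemma \ref{rem}. In the first case they also give, as $n\to\infty$ and $\beta\to\alpha$, uniformly in $u>0$,
\begin{equation}\label{full}
\E[\phi(U_n);N_u=n]=\Xi\,\big(\gamma_\alpha(z)c_\infty(\phi)+o(1)\big),\qquad c_\infty(\phi)=\lim_{K\to\infty}c_K(\phi).
\end{equation}

The next lemma is where smoothness enters. Write $|f|_w=\sup_{v\ge0}|f(v)|/w(v)$.

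\begin{lem}\label{DF}
Assume {\rm(S)}, with $m$ as given there. For each $r>\lambda_0$ there are $C$ and $K$ such that, whenever $|f|_w<\infty$,
\[
|Q^mf|_w\le\max\Big\{r^m|f|_w,\ C\int_0^K|f|\Big\}.
\]
\end{lem}

\begin{proof}
Let $\omega(\delta)$ be the supremum of $\P\{(v-Y_m)/\Pi_m\in D\}$ over $v\in\R$ and Borel sets $D$ of measure at most $\delta$. Given $\Pi_m=a$, this event asks that $Y_m$ lie in a set of measure at most $a\delta$. By (S) and dominated convergence, $\omega(0+)=0$.

Lemma \ref{drift}(a), applied to the pair $(\Pi_m,Y_m)$, shows that $Q^mw\le Cw$ everywhere and that $Q^mw\le r^mw$ on some half-line $(L,\infty)$. Let $|f|_w=1$. For all $v$, $K$ and $\epsilon>0$, Markov's inequality gives
\[
|Q^mf(v)|\le w(K)+\epsilon+\omega\Big(\epsilon^{-1}\int_0^K|f|\Big).
\]
Choose $K$, $\epsilon$ and $\delta>0$ so that the right side is at most $r^mw(L)$ when $\int_0^K|f|\le\delta$. In that case $|Q^mf|_w\le r^m$. Otherwise, $|Q^mf|_w\le C\le(C/\delta)\int_0^K|f|$.
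\end{proof}

\subsection{Establishing the result below the threshold}

\begin{proof}[Proof of Theorem \ref{T1}]
\step1 Take $\beta=\alpha(n/\log u)$. Then $\beta\to\alpha$, $z=0$ and $\Xi=u^{-I(n/\log u)}/\sqrt n$. By Lemma \ref{main} at level $tu$, uniformly in $t\in[1,2]$,
\[
p_n(tu)-e_{n,K}(tu)=\Xi\,\big(t^{-\alpha}\gamma_\alpha(0)c_K(1)+o(1)\big).
\]
Apply Lemma \ref{rem} and let $K\to\infty$. Together with Lemma \ref{ladder}(a), this proves (i) and (ii) with $c_\infty(1)$ in place of $c(\alpha)$. Moreover, $c_\infty(1)>0$ by Lemma \ref{main}.

\step2 To identify the constant, write
\[
\frac{\E[M_n^\alpha-M_{n-1}^\alpha]}{\alpha\lambda(\alpha)^n}
=\E_\alpha\int_{1/K}^Kv^{\alpha-1}\one\{\zeta_n^-\le v<\zeta_n^+\}\,dv+\lambda(\alpha)^{-n}\int_0^\infty u^{\alpha-1}e_{n,K}(u)\,du.
\]
The first term tends to $c_K(1)$. For the second, use Lemma \ref{rem} with $\beta=\alpha\pm n^{-1/2}$, together with \eqref{taylor}. For large $n$, the term is at most
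\[
C\varepsilon(K)\int_\R n^{-1/2}e^{-|x-n\mu(\alpha)|/\sqrt n}\,dx=2C\varepsilon(K).
\]
Thus the limit \eqref{c} exists and equals $c_\infty(1)$.

\step3 Assume (S), and let $r>\kappa$. By Lemma \ref{ladder}(b),
\[
\int_0^Kp_n\le K^{1-s_0}\,\E(M_n-M_{n-1})^{s_0}\le Cr^n.
\]
Lemma \ref{DF} now gives $|p_{n+m}|_w\le\max\{r^m|p_n|_w,Cr^n\}$. Hence $|p_n|_w=O(r^n)$, which proves (iii).
\end{proof}

\section{Proof of Theorem \ref{T2}}

Throughout this section $\kappa>\lambda_0$, so that $1<\alpha_0<\alpha_*$.

\subsection{Preliminary considerations}

We first find the behavior of $p_n$ at bounded levels. Put $\nu_n(dv)=\kappa^{-n}p_n(v)\,dv$ on $[0,\infty)$.

\begin{lem}\label{eig}
\begin{itemize}
\item[\rm(a)] The measures $\nu_n$ converge weakly to a finite nonzero measure $\nu$. Moreover, $\sup_n\int(1+v)^{s-1}\nu_n(dv)<\infty$ for every $s<\alpha_*$.
\item[\rm(b)] Under {\rm(S)}, $\kappa^{-n}p_n$ converges uniformly on $[0,\infty)$ to a bounded function $h$ with at most countably many discontinuities.
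\end{itemize}
\end{lem}

\begin{proof}
(a) It suffices to take $s\in[\alpha_0,\alpha_*)$. Choose $r\in(\lambda(s),\kappa)$. By dominated convergence,
\[
\E[A(1+Av+|B|)^{s-1}]\le r(1+v)^{s-1}+C.
\]
By \eqref{dual}, the integrals $W_n=\int(1+v)^{s-1}p_n$ therefore satisfy $W_{n+1}\le rW_n+Cd_n$. Lemma \ref{ladder}(c) gives $W_n=O(\kappa^n)$, which is the moment bound.

Since $G(\kappa)=1$, the formula $\widehat\E_j[X]=\E[\kappa^{-\ell_j}\Pi_{\ell_j}X;\ell_j<\infty]$ defines expectation under a probability measure. We have
\begin{equation}\label{contr}
\widehat\E_j\Pi_{\ell_j}^{\alpha_0-1}=\Big(\E_{\alpha_0}\big[(\lambda_0/\kappa)^{N_0};N_0<\infty\big]\Big)^j\le(\lambda_0/\kappa)^j.
\end{equation}
Let $\phi$ be bounded and Lipschitz, and fix $j$. By Lemma \ref{ladder}(c),
\[
\E[M_n-M_{n-1};\ell_j\ge n]=\sum_{i<j}(g^{*i}*b)_n=o(\kappa^n).
\]
Conditioning at $\ell_j$ therefore gives
\[
\int\phi\,d\nu_n=\widehat\E_j\Big[\int\phi(Y_{\ell_j}+\Pi_{\ell_j}v)\,\nu_{n-\ell_j}(dv);\ \ell_j<n\Big]+o(1).
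\]
The function $\phi$ is H\"older continuous with exponent $\delta=\min(1,\alpha_0-1)$, and the mass of $\nu_n$ tends to $d$. Using the moment bound, we obtain
\[
\limsup_{n\to\infty}\Big|\int\phi\,d\nu_n-d\,\widehat\E_j\phi(Y_{\ell_j})\Big|\le C\,\widehat\E_j\Pi_{\ell_j}^\delta.
\]
By \eqref{contr} and Jensen's inequality, the right side tends to $0$ as $j\to\infty$. So $\int\phi\,d\nu_n$ converges. The measures $\nu_n$ are tight, and (a) follows.

(b) Put $h_n=\kappa^{-n}p_n$, and take $r\in(\lambda_0,\kappa)$ in Lemma \ref{DF}. Since $d_n=O(\kappa^n)$, we get $\sup_n|h_n|_w<\infty$. Together with (a), this shows that $\int fh_n$ converges for every $f\in L^1$.

By (S), each measure $Q^m(v,\cdot)$ has a density. Hence $h_{n+m}(v)=\kappa^{-m}Q^mh_n(v)$ converges for every $v$. The limit $h$ satisfies $|h|_w<\infty$ and $Q^mh=\kappa^mh$. Apply Lemma \ref{DF} to $h_n-h$:
\[
|h_{n+m}-h|_w\le\max\{(r/\kappa)^m|h_n-h|_w,\ o(1)\}.
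\]
Thus $|h_n-h|_w\to0$. Each $p_n$ is a difference of two distribution functions, so the uniform limit $h$ has at most countably many discontinuities.
\end{proof}

Both parts of the theorem will be obtained by summing local estimates over the duration $k$ of the climb. The index $j$ below is the remaining time.

\begin{lem}\label{sum}
Let $a_{k,j}(x)$, $k,j\ge0$, be real numbers such that, for large $x$ and all $\beta$ near $\alpha_*$,
\begin{equation}\label{sa}
|a_{k,j}(x)|\le C\kappa^j\lambda(\beta)^ke^{-\beta x}(k+1)^{-1/2}.
\end{equation}
Suppose also that, for some constant $a$, as $k,j,x\to\infty$ and $\beta\to\alpha_*$,
\begin{equation}\label{sb}
a_{k,j}(x)=\kappa^j\lambda(\beta)^ke^{-\beta x}k^{-1/2}\Big(a\,\gamma_{\alpha_*}\Big(\frac{x-k\mu(\beta)}{\sqrt k}\Big)+o(1)\Big).
\end{equation}
If $x=\log u\to\infty$ and $n/x\to\tau\in[\tau_*,\infty]$, then
\[
\sum_{k+j=n}a_{k,j}(x)=\big(a/\mu_*+o(1)\big)\,\Psi(y)\,u^{-J(n/x)}.
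\]
\end{lem}

\begin{proof}
By passing to subsequences, it suffices to treat two cases.

\smallskip\noindent\textbf{\textit{Case 1:}} $y$ is bounded above. Use \eqref{sa} and \eqref{taylor} with $\beta=\alpha_*\pm x^{-1/2}$. Since $k/x\le(1+|k\mu_*-x|/x)/\mu_*$, for large $x$ we get
\[
\kappa^{-n}e^{\alpha_*x}|a_{k,n-k}(x)|\le C(k+1)^{-1/2}\exp\Big\{-\frac{|k\mu_*-x|}{2\sqrt x}\Big\}.
\]
On this scale, the terms with $|k\mu_*-x|>K\sqrt x$ contribute $O(e^{-K/2})+o(1)$. The terms with $n-k\le x^{1/4}$ contribute $o(1)$. To the remaining terms apply \eqref{sb} with $\beta=\alpha_*$. They form a Riemann sum, and letting $K\to\infty$ gives
\[
\kappa^{-n}e^{\alpha_*x}\sum_{k+j=n}a_{k,j}(x)=\frac a{\mu_*}\Phi\big(-y\sqrt{n\mu_*/x}\big)+o(1)=\frac a{\mu_*}\Phi(-y)+o(1).
\]
Here $\Phi(-y)$ is bounded away from $0$. If $y\le0$, then $u^{-J(n/x)}=\kappa^ne^{-\alpha_*x}$. If $y$ is positive and bounded, then Taylor's formula gives $u^{-J(n/x)}\sim\kappa^ne^{-\alpha_*x}e^{-y^2/2}$. This settles the first case.

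\smallskip\noindent\textbf{\textit{Case 2:}} $y\to+\infty$. Then $\tau=\tau_*$. Take $\beta=\alpha(n/x)$, so that $\beta\downarrow\alpha_*$ and $u^{-J(n/x)}=\lambda(\beta)^ne^{-\beta x}$. The number $\delta=\Lambda(\beta)-\Lambda(\alpha_*)$ satisfies
\[
\delta\sim\frac{\mu_*y}{\sigma_*\sqrt n},\qquad\delta\to0,\qquad\delta\sqrt n\to\infty.
\]
By \eqref{sa}, we have $u^{J(n/x)}|a_{n-j,j}(x)|\le Ce^{-\delta j}(n-j+1)^{-1/2}$. So the terms with $j>K/\delta$ contribute at most
\[
Ce^{-K}/(\delta\sqrt n)+C\sqrt n\,e^{-\delta n/2}=\big(Ce^{-K}+o(1)\big)/(\delta\sqrt n).
\]
The terms with $j\le\delta^{-1/2}$ contribute $o(1/(\delta\sqrt n))$. For the other terms $j=o(\sqrt n)$, so the argument of $\gamma_{\alpha_*}$ in \eqref{sb} tends to $0$. Therefore
\[
u^{J(n/x)}\sum_{k+j=n}a_{k,j}(x)=\frac{a\gamma_{\alpha_*}(0)+o(1)}{\delta\sqrt n}=\frac{a/\mu_*+o(1)}{\sqrt{2\pi}\,y}.
\]
Since $\Psi(y)\sim1/(\sqrt{2\pi}\,y)$, the proof is complete.
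\end{proof}

\subsection{Establishing the result at and above the threshold}

\begin{proof}[Proof of Theorem \ref{T2}]
\step1 \textit{A telescoping identity.} Let $\psi$ be a $C^1$ function on $\R$ with compact support in $(0,\infty)$. Put
\[
\chi_x(v)=e^{-x}\psi(ve^{-x}),\qquad F_n(x)=\int\psi(t)p_n(te^x)\,dt=\int\chi_xp_n.
\]
Since $A\chi_x(Av)=\chi_{x-\log A}(v)$, identity \eqref{dual} gives $F_n(x)=\E F_{n-1}(x-\log A)+\Gamma_n(x)$ for $n\ge2$, where
\[
\Gamma_n(x)=\int D_v(x)p_{n-1}(v)\,dv,\qquad D_v(x)=\E\big[A\chi_x(Av+B)-A\chi_x(Av)\big].
\]
With $\Gamma_1=F_1$ and $\Gamma_0=0$, iteration yields
\begin{equation}\label{tele}
F_n(x)=\sum_{k+j=n}\E\,\Gamma_j(x-S_k).
\end{equation}

\step2 \textit{Convergence of $\kappa^{-j}\Gamma_j$.} Choose $\eta>0$ so small that $\alpha_0<\alpha_*-\eta<\alpha_*+\eta<\bar\alpha$ and $2\eta\le\min(1,\alpha_0-1)$. Let $\mathcal W$ be the Banach space of continuous functions with norm $\|\cdot\|_{\alpha_*-\eta}+\|\cdot\|_{\alpha_*+\eta}$.

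Let $\beta=\alpha_*\pm\eta$ and $v>0$. As functions of $x$, $\chi_x(v)$ and $\partial_v\chi_x(v)$ are supported in an interval of fixed length around $\log v$. Their norms $\|\cdot\|_\beta$ are thus at most $Cv^{\beta-1}$ and $Cv^{\beta-2}$, respectively. Treating $|b|\le v/2$ and $|b|>v/2$ separately, we obtain
\[
\|\chi_\cdot(v+b)-\chi_\cdot(v)\|_\beta\le C\big(|b|^{2\eta}v^{\beta-1-2\eta}+|b|^{\beta-1}\big),\qquad v\ge0,\ b\in\R.
\]
By H\"older's inequality, $\E[A^{\beta-2\eta}|B|^{2\eta}]$ and $\E[A|B|^{\beta-1}]$ are finite. Hence $v\mapsto D_v$ is continuous from $[0,\infty)$ to $\mathcal W$, and
\[
\|D_v\|_{\mathcal W}\le C(1+v)^{\alpha_*-\eta-1}.
\]
By Lemma \ref{eig}(a), this bound is uniformly integrable under the measures $\nu_n$. It follows that
\begin{equation}\label{Gam}
\kappa^{-j}\Gamma_j\longrightarrow\Gamma:=\kappa^{-1}\int D_v\,\nu(dv)\quad\text{in }\mathcal W.
\end{equation}
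Also $\Gamma_1\in\mathcal W$, because $\int v^{\beta-1}p_1(v)\,dv<\infty$.

Now put $a_{k,j}(x)=\E\Gamma_j(x-S_k)$. For $|\beta-\alpha_*|\le\eta$,
\[
a_{k,j}(x)=\lambda(\beta)^ke^{-\beta x}\,\E_\beta\big[e^{\beta(x-S_k)}\Gamma_j(x-S_k)\big].
\]
So \eqref{conc}, \eqref{llt} and \eqref{Gam} give \eqref{sa} and \eqref{sb}, with $a=\int e^{\alpha_*x}\Gamma(x)\,dx$.

\step3 \textit{The constant.} Let
\[
\mathfrak m_n=\int v^{\alpha_*-1}\nu_n(dv)=\frac{\E[M_n^{\alpha_*}-M_{n-1}^{\alpha_*}]}{\alpha_*\kappa^n},\qquad\widehat\psi=\int\psi(t)t^{-\alpha_*}dt.
\]
We have $\int e^{\alpha_*x}\chi_x(v)\,dx=\widehat\psi\,v^{\alpha_*-1}$. Hence, for $j\ge2$,
\[
\kappa^{-j}\int e^{\alpha_*x}\Gamma_j(x)\,dx=\widehat\psi\,(\mathfrak m_j-\mathfrak m_{j-1}).
\]
By \eqref{Gam}, $\mathfrak m_j-\mathfrak m_{j-1}$ converges to a finite limit. So the limit \eqref{Cstar} exists, and $a=\mu_*C_*\widehat\psi$. Lemma \ref{sum} and \eqref{tele} now give
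\begin{equation}\label{smooth}
\int\psi(t)p_n(tu)\,dt=\big(C_*\widehat\psi+o(1)\big)\,\Psi(y)\,u^{-J(n/\log u)}.
\end{equation}

We show that $C_*>0$. On $\{N_0=k\}$ with $k<n$,
\[
\int_{M_{n-1}}^{M_n}v^{\alpha_*-1}dv=\Pi_k\int_{M'_{n-k-1}}^{M'_{n-k}}(Y_k+\Pi_kv)^{\alpha_*-1}dv,\qquad Y_k>0.
\]
Discard $Y_k$ when $k\ge2$, and keep it when $k=1$. Since $\alpha_*>1$, this gives
\[
\mathfrak m_n\ge\sum_{k=1}^{n-1}\P_{\alpha_*}\{N_0=k\}\,\mathfrak m_{n-k}+\frac1\kappa\int\E\big[A\big((Av+B)^{\alpha_*-1}-(Av)^{\alpha_*-1}\big);B>0\big]\,\nu_{n-1}(dv).
\]
The last integrand is continuous and strictly positive. By Lemma \ref{eig}(a), the last term is at least some $c_1>0$ for $n\ge n_0$. The renewal sequence of $N_0$ under $\P_{\alpha_*}$ is $\P_{\alpha_*}\{M_k>M_{k-1}\}$. Iterating the inequality, we therefore get
\[
\mathfrak m_n\ge c_1\sum_{k=1}^{n-n_0}\P_{\alpha_*}\{M_k>M_{k-1}\}.
\]
By Lemma \ref{main}, the summands have a positive lower limit. Thus $C_*>0$. Approximating $\one_{[t_1,t_2]}$ from above and below in \eqref{smooth} proves (i).

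\step4 \textit{The pointwise estimate.} Assume (S), and fix $r\in(\lambda_0,\kappa)$. By Lemma \ref{drift}(a), there is $L$ with $Qw\le rw$ on $[L,\infty)$. For $u\ge L$, let
\[
\widetilde N=\inf\{k\ge1:U_k<L\}\le N_u.
\]
The inequality $U_k<L$ is equivalent to $Y_k+L(\Pi_k-1)>u-L$. So $\widetilde N$ is the passage time over $u-L$ of the perpetuity generated by the pair $(A,\,B+L(A-1))$. This pair satisfies (H1) and (H2), and its Markov chain is $U_k-L$.

Since $\P\{B+LA>v\}\le Cw(v)$, the choice of $L$ gives, for all $u\ge L$,
\[
\P\{\widetilde N=k\}\le C\,\E[w(U_{k-1});\widetilde N>k-1]\le Cr^{k-1}.
\]
So the value of $\kappa_\infty$ for the new pair is at most $r<\lambda(\alpha_*)$. The first case of Lemma \ref{rem} and formula \eqref{full} therefore apply to this pair at $\alpha=\alpha_*$.

Extend $h$ and $p_j$, $j\ge1$, by zero to $(-\infty,0)$, and put $p_0=\one_{(-\infty,0)}$. By the Markov property,
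\[
p_n(u)=\sum_{k+j=n}a_{k,j}(\log u),\qquad a_{k,j}(\log u)=\E[p_j(U_k);\widetilde N=k].
\]
By Lemma \ref{eig}(b), $\sup p_j\le C\kappa^j$, so Lemma \ref{rem} gives \eqref{sa}. The uniform convergence $\kappa^{-j}p_j\to h$, together with \eqref{full} for $\phi=h(L+\cdot)$, gives \eqref{sb}. Replacing $u-L$ by $u$ affects only the $o(1)$ term. By Lemma \ref{sum},
\[
p_n(u)=(C'+o(1))\,\Psi(y)\,u^{-J(n/\log u)},
\]
where $C'$ does not depend on the sequence $(n,u)$. In particular, for $n=\lceil2\tau_*\log u\rceil$ we have $p_n(tu)=(C'+o(1))\kappa^n(tu)^{-\alpha_*}$ uniformly in $t\in[1,2]$. Comparison with (i) shows that $C'=C_*$.
\end{proof}

\section{Proof of Corollary \ref{C} and Theorem \ref{T3}}

\subsection{Proof of Corollary \ref{C}}

Let $\tau<\tau_*$ and $n=\tau\log u+O(1)$. In each case of the corollary with $\tau<\tau_*$, we have $\lambda(\alpha)>\kappa_\infty$. By \eqref{full} with $\beta=\alpha$, for every fixed $i\in\mathbb Z$,
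\[
p_{n+i}(u)\sim\lambda(\alpha)^i\,\frac{c(\alpha)\lambda(\alpha)^nu^{-\alpha}}{\sigma(\alpha)\sqrt{2\pi n}}\sim\lambda(\alpha)^iR_n(u).
\]
Lemma \ref{rem} gives the bound $p_{n+i}(u)\le C\sqrt{|i|+1}\,\lambda(\alpha)^iR_n(u)$ for all $i>-n$. If $\tau<\rho$, then $\lambda(\alpha)>1$, and we sum over $i\le0$. If $\tau>\rho$, then $\lambda(\alpha)<1$, and we sum over $i\ge0$.

Now let $\tau\ge\tau_*$. Theorem \ref{T2}(ii) holds along every admissible sequence. Hence, uniformly in $k\ge\tau_*\log u$,
\[
p_k(u)=(C_*+o(1))\,\Phi\Big(\frac{k\mu_*-\log u}{\sigma_*\sqrt k}\Big)\,\kappa^ku^{-\alpha_*}.
\]
For $k=n+i$ with $i$ fixed, the factor $\Phi$ tends to $1/2$ if $\tau=\tau_*$, and to $1$ if $\tau>\tau_*$. Summing over $i\ge0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{T3}}

(i) Let $B=1$. Let $A$ equal $1/4$ with probability $0.9$, equal $4$ with probability $0.05$, and otherwise be uniform on $[4,5]$. Then
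\[
\lambda(1/2)\le0.45+0.1\sqrt5<0.7,\qquad\E[A\log A]\ge(0.4-0.225)\log4>0.
\]
So (H1)--(H3) hold, $\alpha_0<1$ and $\tau_*=\infty$.

Fix $\tau\ge1$ and put $n_k=\lceil\tau\log(2\cdot4^k)\rceil$. Consider the event on which $A_1=\cdots=A_k=4$ and $A_{k+1}=\cdots=A_{n_k}=1/4$. Let $u_k$ be the value of $Y_{n_k-1}$ on this event. Then $4^k\le u_k\le2\cdot4^k$ for large $k$, and $N_{u_k}=n_k$ on the event. Hence $p_{n_k}(u_k)\ge20^{-k}(0.9)^{n_k}$, and
\[
\liminf_{k\to\infty}\frac{\log p_{n_k}(u_k)}{\log u_k}\ge-3+\tau\log0.9.
\]
On the other hand, $-I(\tau)\le\tau\Lambda(1/2)\le\tau\log0.7$. This proves (i) whenever $\tau\log(9/7)>3$.

(ii) Let $B=1$, and let $A$ take the three values $1/9$, $1/8$ and $2$. Choose $\P\{A=2\}>0$ so small that $\mu(1)<-\log3$. Then (H1)--(H3) hold, $\alpha_0>1$ and $\kappa=\lambda(1)>\lambda_0$. We have
\[
p_n(v)=\P\{Y_{n-1}\le v<Y_{n-1}+\Pi_{n-1}\},
\]
and there are at most $3^{n-1}$ possible intervals $[Y_{n-1},Y_{n-1}+\Pi_{n-1})$. Those of length at most $3^{-n}$ cover a set of measure at most $1$. The contribution of the other intervals to $p_n$ has integral
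\[
\E[\Pi_{n-1};\Pi_{n-1}>3^{-n}]\le C\big(3^\epsilon\lambda(1+\epsilon)\big)^n=C(\theta\kappa)^n.
\]
Here $\theta<1$ for small $\epsilon>0$, because $\mu(1)<-\log3$. By Markov's inequality, this contribution exceeds $\kappa^nu^{-\alpha_*-1}$ only on a set of measure at most $C\theta^nu^{\alpha_*+1}$. This measure tends to $0$ when $\tau\log(1/\theta)>\alpha_*+1$. \qed

\begin{rk}
A smooth density for $A$ alone does not give the pointwise estimates if $B$ has an atom at $0$. Let $B$ be independent of $A$ and take values in $\{0,2,4,8,\ldots\}$, with $\P\{B=0\}=q>\kappa$ and $\P\{B=2^j\}=c\,2^{-Kj}$ for some $K>\xi$. Consider the event $B_1=2^j$, $B_2=\cdots=B_{n-1}=0$, $B_n>0$. It shows that $p_n(u)\ge c'u^{-K}q^n$ at $u=2^j$. For large $\tau$, this exceeds $u^{-J(\tau)}$ by a power of $u$. The arXiv statement of the main theorem of Buraczewski, Damek and Zienkiewicz (2018) allows such an atom, and so it needs an additional restriction in this case. When $\P\{B=0\}=0$, its density assumptions imply (S).
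\end{rk}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Borovkov, A.~A. and D.~A. Korshunov (2000). Large-deviation probabilities for one-dimensional Markov chains. Part 2: Prestationary distributions in the exponential case. {\em Theory Probab. Appl.} {\bf 45}, 379--405.
\item Buraczewski, D., J.~F. Collamore, E. Damek and J. Zienkiewicz (2016). Large deviation estimates for exceedance times of perpetuity sequences and their dual processes. {\em Ann. Probab.} {\bf 44}, 3688--3739. Theorem numbers refer to arXiv:1411.7693.
\item Buraczewski, D., E. Damek and J. Zienkiewicz (2018). Pointwise estimates for first passage times of perpetuity sequences. {\em Stochastic Process. Appl.} {\bf 128}, 2923--2951. arXiv:1512.03449.
\item Buraczewski, D. and M. Ma\'slanka (2019). Precise large deviations for the first passage time of a random walk with negative drift. {\em Proc. Amer. Math. Soc.} {\bf 147}, 4045--4054. arXiv:1608.02175.
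\item Goldie, C.~M. (1991). Implicit renewal theory and tails of solutions of random equations. {\em Ann. Appl. Probab.} {\bf 1}, 126--166.
\item Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. {\em Acta Math.} {\bf 131}, 207--248.
\item Lalley, S.~P. (1984). Limit theorems for first-passage times in linear and non-linear renewal theory. {\em Adv. in Appl. Probab.} {\bf 16}, 766--803.
\item Mentemeier, S. and H. Xiao (2023). Limit theorems for first passage times of multivariate perpetuity sequences. arXiv:2307.04985.
\item Meyn, S.~P. and R.~L. Tweedie (1993). {\em Markov Chains and Stochastic Stability}. London: Springer.
\item Nyrhinen, H. (2001). Finite and infinite time ruin probabilities in a stochastic economic environment. {\em Stochastic Process. Appl.} {\bf 92}, 265--285.
\item Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. {\em Ann. Math. Statist.} {\bf 36}, 546--551.
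\item Stone, C. (1967). On local and ratio limit theorems. In {\em Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Part~2, pp.~217--224. Berkeley: Univ. California Press.
\end{list}
}

\end{document}
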